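# The projective dimension of a flat epimorphism of commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to U$ be a flat epimorphism of commutative rings. For every $n\ge0$ we give a necessary and sufficient condition for $\operatorname{pd}_RU\le n+1$. It involves only the space of primes $p$ with $pU=U$ and their residue characteristics. In particular, $\operatorname{pd}_RU\le1$ if and only if this space is a disjoint union of open sets, each a countable union of quasi-compact open sets. Positselski's theorem on almost Krull dimension zero is the case of a discrete space. We also show that the residue characteristics cannot be omitted in higher dimension.

## 1. Introduction

All rings are commutative. Fix a flat ring epimorphism $u\colon R\to U$, and let $\mathbb G$ be the filter of ideals $I$ with $IU=U$.

### Known results

Positselski [P2], extending [BP], proved that $\operatorname{pd}_RU\le1$ if $R/I$ is semilocal of Krull dimension zero for every $I\in\mathbb G$. The best related results known to me are these.

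* If $\mathbb G$ has a countable base, then $\operatorname{pd}_RU\le1$ [P1].
* If $U=S^{-1}R$ and $S$ consists of non-zero-divisors, then $\operatorname{pd}_RU\le1$ if and only if $U/R$ is a direct sum of countably presented modules [AHT]. This extends work of Kaplansky, Hamsher, Lee and Fuchs–Salce.
* If $u$ is injective, then $\operatorname{pd}_RU\le1$ if and only if every $\mathbb G$-divisible module is a quotient of a $U$-module [H].
* If $R$ is Noetherian, then $\operatorname{pd}_RU\le\dim R$ [RG]. The fraction field of $k[x_0,\dots,x_d]_{(x_0,\dots,x_d)}$ has projective dimension $\min(d,m)+1$ when $|k|=\aleph_m$ [O1].
* Over von Neumann regular rings, the description of projective ideals is classical, and Pierce characterized the ideals of projective dimension one (see the introduction of [O2]).

Šťovíček [Š] recently showed that $u$ is always a silting epimorphism, whatever its projective dimension. I know of no earlier criterion in terms of the spectrum that covers all flat epimorphisms, even for projective dimension one.

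### New results

Give $X=\operatorname{Spec}R$ Hochster's *dual topology*. Its quasi-compact open sets are the sets $V(\sigma)=\{p:\sigma\subseteq p\}$ with $\sigma\subseteq R$ finite, and they form a basis. The words "open" and "near" refer to this topology. The $V(\sigma)$ are clopen in the compact *patch* (constructible) topology, so every patch-closed set is quasi-compact.

The set
$$Y=\{p\in X:pU=U\}$$
is open, and $I\in\mathbb G$ if and only if $V(I)\subseteq Y$. Let $\ell(p)$ be the characteristic of the residue field $\kappa(p)$, and let $k_p$ be its prime field. For $W$ open, $\mathbb Z_W$ is the constant sheaf on $W$ extended by zero.

**Definition.** Let $F$ be a sheaf of abelian groups on an open subset of $X$. It is *countably generated* if countably many sections over quasi-compact open sets generate all its stalks. It is *rigid* if the following hold at every point $p$.

* **(R1)** $\operatorname{Tor}_1^{\mathbb Z}(F_p,k_p)=0$.
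* **(R2)** If sections $e_1,\dots,e_r$ near $p$ are linearly independent in $F_p\otimes k_p$, then there is an integer $N$, nonzero in $k_p$, such that for all $q$ near $p$ and all $c\in\mathbb Z^r$,
$$\textstyle\sum c_ie_i\in N\ell(q)F_q\ \Longrightarrow\ c\in\ell(q)\mathbb Z^r.$$

When $\ell$ is constant, (R2) just says that linear independence of sections in $F_q\otimes k_q$ is an open condition on $q$.

An object is *filtered by* a class if it is the union of a continuous well-ordered chain of subobjects, starting at $0$, whose successive quotients lie in the class. Put $\operatorname{pd}^+=\max(1,\operatorname{pd})$.

**Theorem A.** *Let $n\ge0$. Choose any exact sequence of sheaves on $Y$*
$$0\to\Omega\to P_{n-1}\to\dots\to P_0\to\mathbb Z_Y\to0$$
*in which each $P_j$ is a direct sum of sheaves $\mathbb Z_W$ with $W$ quasi-compact open. (For $n=0$, take $\Omega=\mathbb Z_Y$.) Then $\operatorname{pd}_RU\le n+1$ if and only if $\Omega$ is filtered by countably generated rigid sheaves.*

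*In particular, $\operatorname{pd}^+_RU$ depends only on the topological space $Y$ and the function $\ell$ on it.*

**Theorem B.** *The following are equivalent.*

1. $\operatorname{pd}_RU\le1$.
2. *$Y$ is a disjoint union of open sets, each a countable union of quasi-compact open sets.*
3. *$Y=\bigcup_jV(I_j)$ for a family of finitely generated ideals, each comaximal with all but countably many of the others.*

*If $u$ is injective, they are also equivalent to:*

4. *$U/R$ is a direct sum of countably generated modules.*

The theorem of [P2] is the case of (2)$\Rightarrow$(1) in which every piece is a point. The commutative case of [P1] has a single piece.

For the next statement, let $A$ be Olivier's universal von Neumann regular $R$-algebra [Ol]. Its spectrum is $X$ with the patch topology, with the same residue fields. Assume $Y\neq\emptyset$. Let $c\le\infty$ be the cohomological dimension of the locally compact space $Y^{\rm patch}$ for sheaves of $\mathcal O_{\operatorname{Spec}A}$-modules.

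**Theorem C.**

1. *One has $c+1\le\operatorname{pd}^+_RU\le c+2$, and both values occur. If $R$ contains a field $k$, then $c$ is the cohomological dimension of $Y^{\rm patch}$ for sheaves of $k$-vector spaces.*
2. *If $\dim R/I\le0$ for all $I\in\mathbb G$, then $\operatorname{pd}^+_RU=c+1$.*
3. *If every $R/I$ with $I\in\mathbb G$ has Noetherian Zariski spectrum of dimension at most $d$, then $\operatorname{pd}_RU\le d+1$.*

Part (2) gives the exact answer when "semilocal" is dropped from [P2]. Part (3) is the theorem of [P2] when $d=0$, and it is sharp for every $d$ by the example from [O1] above.

**Theorem D.** *There are a profinite space $S$ and a closed subset $S'$ with the following property. For every field $k$, the flat epimorphism $C(S,k)\to C(S',k)$ of rings of locally constant functions has projective dimension $4$ if $\operatorname{char}k=2$, and $3$ otherwise.*

So $\ell$ cannot be omitted from Theorem A. Theorem D contradicts the lattice invariance asserted in [O2]; see Section 7.

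The proof uses several earlier ideas. The link between the dual topology and local cohomology is developed in [KP]. The telescope complexes of Section 3 are those of Greenlees and May. The reduction of projectivity to flatness, the Mittag-Leffler condition and countable pieces follows Kaplansky and Raynaud–Gruson. The main new step is Proposition 5, which identifies the Mittag-Leffler condition with rigidity.

## 2. Complexes

Complexes are graded homologically. Let $P$ be a K-projective complex of free modules. Write $\operatorname{pd}P\le n$ if $H^j\operatorname{Hom}(P,M)=0$ for all $j>n$ and all modules $M$. We use two further conditions.

* **(F)** $H_j(P\otimes M)=0$ for all $j>0$ and all $M$.
* **(ML)** The map $H_0(P\otimes\prod M_\lambda)\to\prod H_0(P\otimes M_\lambda)$ is injective for every family $(M_\lambda)$.

These conditions are invariant under quasi-isomorphisms of such complexes, which are homotopy equivalences. Under (F), the functor $H_0(P\otimes-)$ is left exact.

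**Lemma 1.**

(a) *$\operatorname{pd}P\le0$ if and only if there is a map $s\colon P\to P$ of degree one with $ds+sd=1$ in positive degrees. In that case (F) and (ML) hold.*

(b) *Suppose all $P_j$ have countable rank. Then (F) implies $\operatorname{pd}P\le1$, and (F) together with (ML) implies $\operatorname{pd}P\le0$.*

(c) *If $P$ has a degreewise split filtration by complexes with $\operatorname{pd}\le n$, then $\operatorname{pd}P\le n$.*

*Proof.* Put $C=\operatorname{coker}(P_1\to P_0)$. For $n=0$, the condition $\operatorname{pd}P\le n$ says that $P_{\ge0}$ resolves $C$ and $C$ is projective. Condition (F) says that $P_{\ge0}$ resolves $C$ and $C$ is flat.

We have $H_0(P\otimes M)=\ker(C\otimes M\to P_{-1}\otimes M)$, and $P_{-1}\otimes\prod M_\lambda\to\prod(P_{-1}\otimes M_\lambda)$ is injective. So (ML) says that $C$ is a Mittag-Leffler module.

Now (a) and (b) follow from three standard facts [RG]. Projective modules are Mittag-Leffler. Countably generated flat Mittag-Leffler modules are projective. Countably presented flat modules have projective dimension at most one.

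Part (c) is Auslander's argument. Given a cocycle of degree $j>n$, construct a primitive by transfinite induction. At a successor step, extend the primitive arbitrarily. The error is a cocycle on the successive quotient, hence a coboundary, and can be corrected. ∎

## 3. From sheaves to complexes

### Diagrams

A *diagram* is a covariant functor $F$ from the poset of finite subsets of $R$ to abelian groups. Its stalk at $p$ is $F_p=\varinjlim_{\sigma\subseteq p}F(\sigma)$. An element of $F(\sigma)$ has a germ at each point of $V(\sigma)$, and we call it a section over $V(\sigma)$.

Rigidity and countable generation therefore make sense for diagrams. If a map of diagrams is bijective on stalks, each property holds for the source exactly when it holds for the target. Indeed, sections lift locally and the $V(\sigma)$ are quasi-compact.

We regard a sheaf $F$ on $X$ as the diagram $\sigma\mapsto F(V(\sigma))$, which has the same stalks.

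Let $\mathbb Z[\sigma]$ be the diagram with value $\mathbb Z$ at all $\tau\supseteq\sigma$, with identity maps, and value $0$ elsewhere. These diagrams are projective generators. We call their direct sums *free*.

### The functor $\Phi$

For $a\in R$, let $T_a$ be the complex of free modules
$$R[t]\xrightarrow{\,1-at\,}R[t]/R$$
in degrees $0,-1$. Define $\varepsilon\colon T_a\to R$ by $f\mapsto f(0)$. The cone of $\varepsilon$ is a free resolution of $R[1/a]$.

Fix a total order on the set $R$ and put $T_\sigma=\bigotimes_{a\in\sigma}T_a$. This is a bounded complex of countably generated free modules in degrees $\le0$, quasi-isomorphic to the stable Koszul complex of $\sigma$. In particular:

* $\varepsilon$ identifies $H_0(T_\sigma\otimes M)$ with the submodule of elements killed by a power of $(\sigma)$;
* $T_\sigma\otimes M\to M$ is a quasi-isomorphism if this submodule is all of $M$;
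* $T_\sigma\otimes M$ is acyclic if $M$ is a module over an $R$-algebra in which $\sigma$ generates the unit ideal.

The maps $\varepsilon$ give $T_\sigma\to T_\tau$ for $\tau\subseteq\sigma$. So $\mathbb Z[\sigma]\mapsto T_\sigma$ extends to a functor on free diagrams that preserves direct sums.

For a bounded below complex $D$ of free diagrams, let $T(D)$ be the resulting direct sum total complex. Filtering by the degree in $D$ shows that it is K-projective. For a diagram $F$, or a bounded complex of diagrams, put
$$\Phi F=T(D),\qquad D\to F\text{ a free resolution}.$$

The functor $\Phi$ takes short exact sequences to triangles. The groups $H_j(\Phi F\otimes M)$ commute with filtered colimits in $F$, because the canonical free resolution does. The horseshoe lemma, applied transfinitely, and Lemma 1(c) give:

$$\text{if $F$ is filtered by diagrams $G$ with }\operatorname{pd}\Phi G\le n,\text{ then }\operatorname{pd}\Phi F\le n.\tag{1}$$

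### Comparison with stalks

An element of a module is *$p$-torsion* if it is killed by some power of each element of $p$. A module is *concentrated at $p$* if it is an $R_p$-module all of whose elements are $p$-torsion.

Let $D$ be a complex of free diagrams in degrees $\ge0$. Its summands $\mathbb Z[\sigma]$ with $\sigma\subseteq p$ form a subcomplex $D'$. In
$$T(D)\otimes M_p\longleftarrow T(D')\otimes M_p\xrightarrow{\ \varepsilon\ }D_p\otimes_{\mathbb Z}M_p,$$
the left arrow is a quasi-isomorphism. So is the right arrow when $M$ is concentrated at $p$. We obtain natural maps
$$\rho_p\colon H_j(T(D)\otimes M)\to H_j(D_p\otimes M_p),\tag{2}$$
which are bijective if $M$ is concentrated at $p$. For $j=0$ the target is $F_p\otimes M_p$, where $F=H_0D$.

Let $e\in F(\sigma)$. A lift of $e$ to $D_0(\sigma)$ gives a chain map $T_\sigma\to T(D)$. So each $m\in M$ with $\sigma m=0$ determines an element $e\cdot m\in H_0(T(D)\otimes M)$. It is $R$-linear in $m$, natural in $M$, and satisfies
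$$\rho_q(e\cdot m)=e\otimes m\qquad(q\in V(\sigma)).$$

For a prime field $k$, let $X_k$ be the patch-closed set $\{p:k_p=k\}$. Let $M$ be an $R\otimes k$-module. The same construction with $k[\sigma]\mapsto T_\sigma\otimes M$ defines a functor $\Phi_M$, and maps $\rho_p$, for diagrams of $k$-vector spaces. We have $\Phi F\otimes M\simeq\Phi_M(F\otimes^Lk)$.

**Lemma 2.** *Let $G$ be a diagram of $k$-vector spaces and $M$ an $R\otimes k$-module.*

(a) *$H_j\Phi_MG=0$ for $j>0$.*

(b) *If $JM=0$ for an ideal $J$, and $G_q=0$ for all $q\in V(J)\cap X_k$, then $\Phi_MG$ is acyclic.*

(c) *If $M=M_p$, then $\rho_p\colon H_0\Phi_MG\to G_p\otimes M$ is injective on $p$-torsion elements.*

*Proof.* Each conclusion is preserved by extensions and directed unions in $G$. For (c) this uses (a), which makes $H_0\Phi_MG$ left exact in $G$ and in $M$. The hypothesis of (b) passes to subquotients. So we may assume that $G$ is cyclic:
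$$G=k[\sigma]\Big/\sum_{\tau\in\mathcal T}k[\tau],$$
where $\mathcal T$ is a family of finite sets containing $\sigma$.

(a), (b). The diagram $G$ is the filtered colimit of the analogous quotients for finite subfamilies of $\mathcal T$. In (b), the sets $V(\tau)$ cover the quasi-compact set $V(\sigma)\cap V(J)\cap X_k$, so all large finite subfamilies satisfy the hypothesis. Thus we may assume $\mathcal T$ is finite.

Put $E=\sigma\cup\bigcup\mathcal T$. For $\pi\subseteq E$, let $S_\pi(\tau)$ be $k$ if $\tau\cap E=\pi$, and $0$ otherwise. Then $G$ has a finite filtration by diagrams $S_\pi$. The Koszul resolution of $S_\pi$ by the $k[\pi']$ with $\pi\subseteq\pi'\subseteq E$ gives
$$\Phi_MS_\pi\simeq T_\pi\otimes M[1/b],\qquad b=\prod_{a\in E\setminus\pi}a.$$
This complex lies in degrees $\le0$, which proves (a). In (b), each $S_\pi$ that occurs has zero stalks on $V(J)\cap X_k$. This means that $\pi$ generates the unit ideal of $(R/J\otimes k)[1/b]$, so the complex is acyclic.

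(c). Suppose first that no $\tau\in\mathcal T$ is contained in $p$. Then $\sum k[\tau]$ has a free resolution involving only sets not contained in $p$, so $\Phi_MG\simeq T_\sigma\otimes M$. This is acyclic if $\sigma\not\subseteq p$. If $\sigma\subseteq p$, then $\rho_p$ is the inclusion $H_0(T_\sigma\otimes M)\subseteq M$.

Suppose instead that some $\tau\in\mathcal T$ is contained in $p$. A $p$-torsion element $z$ is killed by a power $J$ of the ideal $(\tau)$. Since $J$ is finitely generated, left exactness shows that $z$ comes from $H_0\Phi_{M'}G$, where $M'=\{m\in M:Jm=0\}$. This group vanishes by (b). ∎

Call a map of diagrams a *fibrewise equivalence* if it induces a quasi-isomorphism on $(-)_p\otimes^Lk_p$ for every $p$.

**Lemma 3.**

(a) *Let $F$ be a bounded complex of diagrams, $M$ a module and $n\in\mathbb Z$. If $H_j(F_p\otimes^Lk_p)=0$ for all $j>n$ and all $p\in\operatorname{Supp}M$, then $H_j(\Phi F\otimes M)=0$ for all $j>n$.*

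(b) *$\Phi$ takes fibrewise equivalences to homotopy equivalences.*

(c) *If a diagram $F$ satisfies (R1), then $\Phi F$ satisfies (F). If moreover $M_p$ is a $k_p$-vector space, then $\rho_p$ is injective on the $p$-torsion elements of $H_0(\Phi F\otimes M_p)$.*

*Proof.* The conclusion of (a) is preserved by extensions and directed unions in $M$. So we may assume that $JM=0$ and that the hypothesis holds on $V(J)$.

If $M$ is a vector space over a prime field $k$, apply Lemma 2 to the finitely many homology diagrams of $F\otimes^Lk$. Use part (b) in degrees $>n$ and part (a) in degrees $\le n$. The case where $M$ is a torsion abelian group follows by extensions and unions. If $M$ is torsion-free, use the long exact sequence of
$$0\to M\to M\otimes\mathbb Q\to M\otimes\mathbb Q/\mathbb Z\to0.$$
A general $M$ is an extension of a torsion-free module by a torsion module. This proves (a).

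For (b), apply (a) to the cone, with $M=R$ and every $n$. The first assertion of (c) is (a) with $n=0$. For the second, put $k=k_p$. The diagram $\operatorname{Tor}_1(F,k)$ has zero stalks on $X_k$, so $\Phi F\otimes M_p\simeq\Phi_{M_p}(F\otimes k)$ by Lemma 2(b). Now apply Lemma 2(c). ∎

By (b), $\Phi$ also takes short exact sequences of sheaves to triangles and preserves direct sums of sheaves. Moreover $\Phi\mathbb Z_{V(\sigma)}\simeq T_\sigma$.

**Lemma 4.** *There is a triangle $\Phi\mathbb Z_Y\to R\xrightarrow{u}U\to$. Let $\Omega$ be as in Theorem A, extended by zero to $X$. For every $R$-algebra $B$ and every $m\ge0$,*
$$\operatorname{pd}_B(U\otimes B)\le n+1+m\iff\operatorname{pd}_B(\Phi\Omega\otimes B)\le m.$$

*Proof.* Consider the diagram with value $\mathbb Z$ at those $\sigma$ with $\sigma U=U$, and $0$ elsewhere. It maps to $\mathbb Z_Y$ bijectively on stalks, and it has a free resolution involving only such $\sigma$. Hence $\Phi\mathbb Z_Y\otimes U$ is acyclic. With $G=\mathbb Z_X/\mathbb Z_Y$, it follows that $U\to\Phi G\otimes U$ is a quasi-isomorphism.

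The kernel and cokernel of $u$ are killed by $-\otimes U$. By flatness, so are their cyclic submodules, so both modules are supported in $Y$. By Lemma 3(a), their tensor products with $\Phi G$ are acyclic. Thus $\Phi G\to\Phi G\otimes U$ is a quasi-isomorphism. This identifies $R\to\Phi G$ with $u$ and gives the triangle.

The last assertion follows by dimension shifting, since $U$ is flat and each $\Phi P_j$ is represented by a free complex in degrees $\le0$. ∎

## 4. Rigidity is the Mittag-Leffler condition

**Proposition 5.**

(a) *If $F$ is a rigid diagram, then $\Phi F$ satisfies (F) and (ML).*

(b) *Let $D$ be a complex of free diagrams in degrees $\ge0$. If $T(D)$ satisfies (F) and (ML), then $F=H_0D$ is rigid.*

### Proof of (a)

**Step 1.** Suppose the implication in (R2) holds at $q$ for $e_1,\dots,e_r$ and $N\ne0$. We claim that, for every $R_q$-module $L$, the kernel of
$$L^r\to F_q\otimes L,\qquad(m_i)\mapsto\textstyle\sum e_i\otimes m_i,$$
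is killed by $N$.

If $\ell(q)=0$, the map is injective. Otherwise put $\ell=\ell(q)$, $\Lambda=\mathbb Z_{(\ell)}$ and $v=v_\ell(N)$. By (R1), $H=F_q\otimes\Lambda$ is torsion-free. By (R2), after clearing denominators, the map $e\colon\Lambda^r\to H$ sends no vector outside $\ell\Lambda^r$ into $\ell^{v+1}H$. In particular $e$ is injective.

If $y\in H$ has order $\ell^a>1$ modulo $e(\Lambda^r)$, then $\ell^ay=e(c)$ with $c\notin\ell\Lambda^r$, so $a\le v$. Thus $N$ kills the torsion of $\operatorname{coker}e$. It therefore kills $\operatorname{Tor}_1^\Lambda(\operatorname{coker}e,L)$, which proves the claim.

**Step 2.** Condition (F) holds by Lemma 3(c). So $h=H_0(\Phi F\otimes-)$ is left exact, and it commutes with localization.

Let $M=\prod M_\lambda$, and suppose that $0\ne z\in h(M)$ maps to zero in every $h(M_\lambda)$. Choose a prime $p$ minimal over $\operatorname{Ann}z$. Then $z/1\in h(M_p)$ is nonzero and $p$-torsion. We may replace $z$ by any multiple whose image in $h(M_p)$ is nonzero.

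If $\ell=\ell(p)>0$, such a replacement achieves $\ell z=0$. By left exactness we may then replace each $M_\lambda$ by its submodule killed by $\ell$. So in every case we may assume that $M_p$ is a $k_p$-vector space. Write
$$\rho_p(z)=\sum_{i=1}^re_i\otimes m_i,$$
where $m_i\in M_p$, $e_i\in F(\sigma)$ with $\sigma\subseteq p$, and the $e_i$ are independent in $F_p\otimes k_p$. Every element of $R$ that kills $z/1$ kills all the $m_i$. In particular the $m_i$ are $p$-torsion.

Choose $N$ as in (R2), and enlarge $\sigma$ inside $p$ so that the implication holds throughout $V(\sigma)$. After multiplying $z$ by a suitable monomial in $\sigma$, we have $\sigma\cdot(z/1)=0$, and hence $\sigma m_i=0$. After clearing denominators, we may assume that $m_i\in M$ and $\sigma m_i=0$ in $M$.

The image of $z-\sum e_i\cdot m_i$ in $h(M_p)$ is $p$-torsion and is killed by $\rho_p$. By Lemma 3(c) it is zero. Multiplying once more by an element outside $p$, we obtain
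$$z=\sum e_i\cdot m_i.$$

**Step 3.** Let $m_{i\lambda}$ be the components of $m_i$. Then $\sum e_i\cdot m_{i\lambda}=0$ for every $\lambda$. For $q\in V(\sigma)$, applying $\rho_q$ and Step 1 shows that $Nm_{i\lambda}$ vanishes in $(M_\lambda)_q$. For $q\notin V(\sigma)$ it vanishes because $\sigma m_{i\lambda}=0$. Hence $Nm_i=0$ for all $i$, and $Nz=0$. Since $N\notin p$, this contradicts $z/1\ne0$. ∎

### Proof of (b)

By (F) and (2) with $M=\kappa(p)$, we have $H_1(D_p\otimes k_p)=0$. The universal coefficient theorem gives (R1).

Let $\sigma\subseteq p$, and let $e_1,\dots,e_r\in F(\sigma)$ be independent in $F_p\otimes k_p$. Put $\bar R=R/(\sigma)$. For an $\bar R$-module $M$, define
$$K(M)=\{(m_i)\in M^r:\textstyle\sum e_i\cdot m_i=0\}\subseteq\operatorname{Hom}(\bar R^r,M).$$

**Step 1: $K$ is represented by a finitely presented module.** By (F), $K(M')=K(M)\cap(M')^r$ for $M'\subseteq M$. By (ML), $K$ commutes with products.

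Consider the submodules $L\subseteq\bar R^r$ for which the projection onto $\bar R^r/L$ lies in $K(\bar R^r/L)$. Let $C$ be the quotient of $\bar R^r$ by their intersection. As $C$ embeds in $\prod_L\bar R^r/L$, the projection onto $C$ lies in $K(C)$. Hence $K=\operatorname{Hom}(C,-)$.

The functor $K$ commutes with filtered colimits, so $C$ is finitely presented over $\bar R$, and therefore over $R$. Its zeroth Fitting ideal $J\subseteq R$ is finitely generated and satisfies $JC=0$ and $V(J)=\operatorname{Supp}C$.

If an $\bar R$-module $M$ is concentrated at $q\in V(\sigma)$, then (2) gives $K(M)=\ker(M^r\to F_q\otimes M)$. This has two consequences.

(i) For $q\in V(\sigma)$, the $e_i$ are independent in $F_q\otimes k_q$ if and only if $J\not\subseteq q$. (Take $M=\kappa(q)$.) In particular $J\not\subseteq p$.

(ii) Let $M$ be a quotient ring of $(R/p)_q$ concentrated at $q$. If $\sum e_i\otimes c_i=0$ in $F_q\otimes M$ and some $c_i\in M$ is a unit, then $JM=0$. Indeed, that unit is in the image of a map $C\to M$.

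**Step 2: no prime $q\supseteq p+J$ has $k_q=k_p$.** Otherwise there is such a $q$ that is minimal over $p+J$. The ring $M=R_q/(p+J^2)R_q$ is a $k_p$-algebra concentrated at $q$. By (i), the $e_i$ satisfy a nontrivial $k_p$-linear relation at $q$. By (ii), $JM=0$.

Thus the proper finitely generated ideal $J(R/p)_q$ equals its square. It is zero by Nakayama's lemma, contradicting $J\not\subseteq p$.

It follows that $p+J$ contains an integer $N$ that is nonzero in $k_p$. If $\ell(p)>0$, then $p+J=R$ and we take $N=1$. If $\ell(p)=0$, then $R/(p+J)\otimes\mathbb Q=0$, which provides $N$.

Choose a finite $\tau$ with $\sigma\subseteq\tau\subseteq p$ and $N\in(\tau)+J$. If $q\in V(\tau)$ and $N\notin q$, then $J\not\subseteq q$, so the implication in (R2) holds at $q$ by (i). This proves (R2), with $N=1$, at all points of positive characteristic.

**Step 3: the case $\ell(p)=0$.** It remains to treat the points $q$ whose characteristic is one of the finitely many primes $\ell$ dividing $N$. Fix such an $\ell$ and put $v=v_\ell(N)$.

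For any section $e$, the condition $e\notin\ell^{v+1}F_q$ is open on $V(\ell)$. Indeed, if it holds at $q$, then $e=\ell^ae'$ near $q$, with $a\le v$ and $e'\notin\ell F_q$. By Step 2, $e'\notin\ell F_{q'}$ for $q'$ near $q$. By (R1), $e\notin\ell^{v+1}F_{q'}$.

Only the class of $c$ modulo $\ell^{v+1}$ matters in the following definition, so the set
$$O=\{q\in V(\sigma)\cap V(\ell):\textstyle\sum c_ie_i\notin\ell^{v+1}F_q\text{ for all }c\in\mathbb Z^r\setminus\ell\mathbb Z^r\}$$
is open.

We claim that $V(p+\ell R)\subseteq O$. Open sets are closed under enlarging primes, so it suffices to consider $q$ minimal over $p+\ell R$. If $q\notin O$, then (ii) applies to $M=R_q/(p+\ell^{v+1}R)R_q$. Hence $JM=0$, so $NM=0$, and therefore $\ell^v\in\ell^{v+1}(R/p)_q$. This is impossible, since $\ell$ is a nonzero nonunit of the domain $(R/p)_q$.

The patch-closed set $(V(\sigma)\cap V(\ell))\setminus O$ is therefore disjoint from $V(p)=\bigcap_{\tau\subseteq p}V(\tau)$. By compactness, we may enlarge $\tau$ inside $p$ so that $V(\tau)\cap V(\ell)\subseteq O$. After doing this for each $\ell\mid N$, the implication in (R2) holds throughout $V(\tau)$. ∎

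## 5. Proof of Theorem A

Call a diagram *countable* if it has the form $\tau\mapsto G(\tau\cap E)$, where $E\subseteq R$ is countable and $G$ is a functor from finite subsets of $E$ to countable abelian groups. Resolving $G$ shows that such a diagram has a free resolution with countably many summands. So Lemma 1(b) applies to its image under $\Phi$.

**Lemma 6.** *A countably generated rigid diagram $F$ admits a fibrewise equivalence $F'\to F$ with $F'$ countable. Consequently $\operatorname{pd}\Phi F\le0$.*

*Proof.* We construct a countable set $E$ and a subfunctor $G$, with countable values, of the restriction of $F$ to finite subsets of $E$. Start with countably many generators of $F$ and the finite sets on which they are defined. Then close under the following two operations.

First, let $e\in G(\sigma)$ satisfy $\ell e=0$ for a prime number $\ell$. By (R1), $e$ has zero germ on $V(\sigma)\cap V(\ell)$. Cover this set by finitely many $V(\tau)$, with $\tau\supseteq\sigma$, such that $e$ vanishes in $F(\tau)$. Add these sets $\tau$ to $E$.

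Second, let $k$ be a prime field and $e$ a finite tuple in $G(\sigma)$. For $p\in V(\sigma)\cap X_k$, choose a basis of the linear relations of $e$ in $F_p\otimes k$. These relations hold in $F(\tau)\otimes k$ for some $\tau$ with $\sigma\subseteq\tau\subseteq p$. Apply (R2) to a maximal independent subtuple. After enlarging $\tau$, the chosen relations span all the relations at every point of $V(\tau)\cap X_k$. Finitely many such $V(\tau)$ cover $V(\sigma)\cap X_k$. Add these $\tau$ to $E$, and add finitely many elements to each $G(\tau)$ so that the chosen relations hold in $G(\tau)\otimes k$.

Each round involves countably many operations, so after $\omega$ rounds we have a countable pair $(E,G)$ closed under both. Put $F'(\tau)=G(\tau\cap E)$. The map $F'\to F$ is surjective on stalks. The first operation gives (R1) for $F'$. The second makes $F'_p\otimes k_p\to F_p\otimes k_p$ injective. So the map is a fibrewise equivalence.

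The last assertion follows from Lemma 3(b), Proposition 5(a) and Lemma 1(b). ∎

**Lemma 7.** *Let $R\to B$ be surjective on spectra, and let $F$ be a diagram with $\operatorname{pd}_B(\Phi F\otimes B)\le0$. Then $\operatorname{pd}_R\Phi F\le1$. If $B=R$, then $F$ is filtered by countably generated rigid diagrams.*

*Proof.* Let $D\to F$ be a free resolution, and let $\Sigma$ index its summands $\mathbb Z[\sigma]$ in all degrees. As a graded module, $T(D)\otimes B=\bigoplus_{b\in\Sigma}Q_b$ with each $Q_b$ countably generated. Choose $s$ as in Lemma 1(a).

Call $\Sigma'\subseteq\Sigma$ *closed* if it spans a subcomplex of $D$ and $\bigoplus_{b\in\Sigma'}Q_b$ is stable under $s$. Unions of closed sets are closed, and every element of $\Sigma$ lies in a countable closed set. Hence $D$ is the union of a continuous chain of subcomplexes $D^\alpha$ spanned by closed sets, with $D^0=0$, such that each $C^\alpha=D^{\alpha+1}/D^\alpha$ has countably many summands.

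Let $D'$ be $C^\alpha$ or $D/D^\alpha$. The complex $T(D')\otimes B$ inherits $s$, so it has $\operatorname{pd}\le0$. Tensor it with the residue field of a prime of $B$ over $p$ and use (2). This gives
$$H_j(D'_p\otimes k_p)=0\qquad(j>0).\tag{3}$$
In particular $H_0D'$ satisfies (R1).

Let $F_\alpha$ be the image of $H_0D^\alpha$ in $F$, and put $G_\alpha=F_{\alpha+1}/F_\alpha$. We have maps
$$H_0C^\alpha\twoheadrightarrow G_\alpha\hookrightarrow F/F_\alpha=H_0(D/D^\alpha).$$
The outer terms satisfy (R1), and hence so does the subdiagram $G_\alpha$. By (3) for $D/D^{\alpha+1}$, the composite is injective after applying $(-)_p\otimes k_p$. Therefore $H_0C^\alpha\to G_\alpha$ is a fibrewise equivalence.

The diagram $H_0C^\alpha$ is countable. So Lemmas 3 and 1(b) give $\operatorname{pd}\Phi G_\alpha\le1$, and (1) gives $\operatorname{pd}\Phi F\le1$.

If $B=R$, then $T(C^\alpha)$ satisfies (F) and (ML), so $H_0C^\alpha$ is rigid by Proposition 5(b). By Proposition 5(a), $\Phi G_\alpha\simeq\Phi H_0C^\alpha$ satisfies (F) and (ML). By Proposition 5(b) again, the countably generated diagram $G_\alpha$ is rigid. ∎

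*Proof of Theorem A.* Extend $\Omega$ by zero to $X$. Extension by zero does not affect rigidity. Nor does it affect countable generation: a section of the extension over $V(\sigma)$ has quasi-compact support, which lies in a quasi-compact open subset of $Y\cap V(\sigma)$.

By Lemma 4, $\operatorname{pd}_RU\le n+1$ if and only if $\operatorname{pd}\Phi\Omega\le0$.

Suppose $\Omega$ is filtered by countably generated rigid sheaves. The same chain is a filtration of diagrams; it is continuous because each $V(\sigma)$ is quasi-compact. The quotient diagrams map to the quotient sheaves bijectively on stalks, so they are countably generated and rigid. Lemma 6 and (1) give $\operatorname{pd}\Phi\Omega\le0$.

Conversely, if $\operatorname{pd}\Phi\Omega\le0$, then Lemma 7 filters the diagram $\Omega$ by countably generated rigid diagrams. The subsheaves generated by the members of this chain have the same stalks as those members. They form the required filtration. ∎

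## 6. Proofs of Theorems B and C

### Proof of Theorem B

**(2)$\Rightarrow$(1).** If $Y=\bigsqcup Y_\alpha$ as in (2), then $\mathbb Z_Y=\bigoplus\mathbb Z_{Y_\alpha}$. Each summand is countably generated. Each is also rigid: a nonempty independent tuple is locally a single constant $m$, and $N=m$ works. Apply Theorem A with $n=0$.

**(1)$\Rightarrow$(2).** By Theorem A, $\mathbb Z_Y$ is filtered by countably generated rigid sheaves $G_\alpha$. At $p\in Y$ this gives a filtration of $\mathbb Z$. Exactly one quotient is infinite cyclic. The others are finite, and by (R1) they vanish after tensoring with $k_p$. So the sets
$$Y_\alpha=\{p:(G_\alpha)_p\otimes k_p\ne0\}$$
partition $Y$.

Let $p\in Y_\alpha$, and apply (R2) to one section $e$ that is nonzero in $(G_\alpha)_p\otimes k_p$. Let $q$ be near $p$. If $\ell(q)=0$, then $e$ is not torsion at $q$. If $\ell=\ell(q)>0$, write $N=N'\ell^v$ with $\ell\nmid N'$. Then $N'e\notin N'\ell^{v+1}(G_\alpha)_q$, so $(G_\alpha)_q$ is not $\ell$-divisible. In both cases $q\in Y_\alpha$.

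So all the $Y_\alpha$ are open, and hence also closed in $Y$. Countable generation puts $Y_\alpha$ inside a countable union of quasi-compact open sets $W_i\subseteq Y$. Each $W_i\cap Y_\alpha$ is quasi-compact open.

**(2)$\Leftrightarrow$(3).** Given (2), write each piece as a countable union of sets $V(I)$ with $I$ finitely generated. Ideals from different pieces are comaximal. Given (3), join two indices when the corresponding ideals are not comaximal. The connected components of this graph are countable, and they give the pieces in (2).

Now assume that $u$ is injective.

**(2)$\Rightarrow$(4).** By Lemma 4, $U/R\simeq\bigoplus_\alpha\Phi\mathbb Z_{Y_\alpha}[1]$. So each summand is quasi-isomorphic to a module $M_\alpha$. By Lemma 6 it is represented by a K-projective complex $P$ of countably generated free modules. The quasi-isomorphism is realized by a chain map $P\to M_\alpha$, and $P_0\to M_\alpha$ is then surjective.

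**(4)$\Rightarrow$(2).** Write $U/R=\bigoplus M_\alpha$. For $I\in\mathbb G$ we have, naturally in $I$,
$$R/I=\operatorname{Tor}_1^R(U/R,R/I)=\bigoplus_\alpha\operatorname{Tor}_1^R(M_\alpha,R/I).$$
This gives orthogonal idempotents $f_{\alpha,I}\in R/I$ with sum $1$, compatible with enlarging $I$. The sets $Y_\alpha=\{p\in Y:f_{\alpha,p}=1\}$ partition $Y$. They are open, since for finitely generated $I$ the set $Y_\alpha\cap V(I)$ is cut out of $V(I)$ by $1-f_{\alpha,I}$.

Finally, $Y_\alpha\subseteq\operatorname{Supp}M_\alpha$. Each of the countably many generators of $M_\alpha$ is killed by a finitely generated ideal in $\mathbb G$. So $Y_\alpha$ is a countable union of such sets $Y_\alpha\cap V(I)$. ∎

### Proof of Theorem C

(1) The local rings of $A$ are the fields $\kappa(p)$. The ring $U\otimes\kappa(p)$ is $0$ for $p\in Y$ and $\kappa(p)$ otherwise. Thus $U\otimes A=A/\mathfrak a$, where $\mathfrak a$ corresponds to the structure sheaf of $Y^{\rm patch}$ extended by zero.

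Since $\operatorname{Spec}A$ is profinite, every sheaf of modules on it is quasi-coherent. Hence $\operatorname{Ext}_A^j(\mathfrak a,M)=H^j(Y^{\rm patch},\widetilde M)$, and
$$\operatorname{pd}^+_A(U\otimes A)=c+1.\tag{4}$$

As $U$ is flat, a projective resolution of $U$ stays exact after tensoring with $A$. This gives the lower bound. For the upper bound assume $c<\infty$ and take $n=c$. By Lemma 4, $\operatorname{pd}_A(\Phi\Omega\otimes A)\le0$. By Lemma 7, $\operatorname{pd}_R\Phi\Omega\le1$. By Lemma 4 again, $\operatorname{pd}_RU\le c+2$.

Suppose $R$ contains a field $k$. Consider the flat epimorphism $C(X^{\rm patch},k)\to C(X^{\rm patch}\setminus Y,k)$. It has the same associated space and characteristics as $A\to A/\mathfrak a$, so it has the same $\operatorname{pd}^+$ by Theorem A. Modules over $C(X^{\rm patch},k)$ are sheaves of $k$-vector spaces. Repeating the computation (4) gives the stated description of $c$.

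The value $c+1$ occurs by (4). For $c+2$, take $R=\mathbb C[x,y]_{(x,y)}$ and its fraction field $U$. Here $Y^{\rm patch}$ is discrete, so $c=0$. But $Y$ is uncountable, each $V(I)\subseteq Y$ is finite, and no two proper ideals are comaximal. So $\operatorname{pd}_RU>1$ by Theorem B.

(2) The dual and patch topologies agree on the spectrum of a zero-dimensional ring, and hence on $Y$. By Theorem A, $R\to U$ and $A\to A/\mathfrak a$ have the same $\operatorname{pd}^+$. Now use (4).

(3) Each $p\in Y$ contains a finitely generated $I\in\mathbb G$. The Noetherian hypothesis makes $p/I$ the radical of a finitely generated ideal. So $V(p)$ is quasi-compact open.

We show that $\operatorname{pd}\Phi\mathbb Z_W\le m$ whenever $W\subseteq Y$ is open and $\dim R/p\le m$ for all $p\in W$. Use induction on $m$, starting from $m=-1$ and $W=\emptyset$. The set $W'=\{p\in W:\dim R/p<m\}$ is open, and comparing stalks gives
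$$\mathbb Z_W/\mathbb Z_{W'}\cong\bigoplus_{p\in W\setminus W'}\mathbb Z_{V(p)}/\mathbb Z_{V(p)\cap W'}.$$
We have $\operatorname{pd}\Phi\mathbb Z_{V(p)}\le0$. By induction, $\Phi\mathbb Z_{V(p)\cap W'}$ and $\Phi\mathbb Z_{W'}$ have $\operatorname{pd}\le m-1$. The claim follows from the corresponding triangles. Take $W=Y$ and $m=d$, and apply Lemma 4. ∎

## 7. Proof of Theorem D

This section is independent of the preceding ones. The spaces used are those of Wiegand and Aoki (see [A]), and the counting argument goes back to Sierpiński and Kuratowski.

Let $D_1,\dots,D_m$ be discrete sets with $|D_i|=\aleph_{i-1}$. Let $S=\prod_i(D_i\cup\{\infty\})$ be the product of their one-point compactifications, and put $R=C(S,k)$. For $x\in S$, let $\operatorname{supp}x=\{i:x_i\ne\infty\}$.

Let $\Delta$ be a simplicial complex on $\{1,\dots,m\}$, other than the full simplex, with Stanley–Reisner ring $k[\Delta]$. Put
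$$S'=\{x\in S:\operatorname{supp}x\in\Delta\},\qquad U=C(S',k).$$
The set $S'$ is closed. So $U$ is a quotient of the von Neumann regular ring $R$, and $R\to U$ is a flat epimorphism.

**Proposition 8.** $\operatorname{pd}_RU=\operatorname{pd}_{k[t_1,\dots,t_m]}k[\Delta]$.

*Proof.* For $\sigma\subseteq\{1,\dots,m\}$ and $a\in\prod_{i\in\sigma}D_i$, let $e_a\in R$ be the characteristic function of $\{x:x|_\sigma=a\}$. The ideal $I_\sigma=\bigoplus_aRe_a$ is projective. Its localization at $x$ is $k$ if $\sigma\subseteq\operatorname{supp}x$, and $0$ otherwise.

The minimal multigraded free resolution of $k[\Delta]$ has all its generators in squarefree degrees. Let $s\ge1$ be its length. Replace each summand of degree $\sigma$ by $I_\sigma$. Replace each matrix entry $\lambda\prod_{i\in\sigma\setminus\tau}t_i$, where $\lambda\in k$, by $\lambda$ times the inclusion $I_\sigma\subseteq I_\tau$.

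The localization of the resulting complex at $x$ is the component of the original resolution in degree $\operatorname{supp}x$. So we have a projective resolution of $U$ of length $s$.

Suppose $\operatorname{pd}_RU<s$. Then the last differential is split injective. Let $I_\sigma$ be a summand of the last term. By minimality, every nonzero component of the differential on $I_\sigma$ is a multiple of an inclusion $I_\sigma\subseteq I_\tau$ with $\tau\subsetneq\sigma$. The splitting therefore gives maps $g_i\colon I_{\sigma\setminus\{i\}}\to I_\sigma$ with
$$\operatorname{id}_{I_\sigma}=\sum_{i\in\sigma}g_i|_{I_\sigma}.$$

For $b\in\prod_{j\in\sigma\setminus\{i\}}D_j$, the element $g_i(e_b)$ lies in $I_\sigma$. So the $i$th coordinate takes only a finite set $f_i(b)\subseteq D_i$ of values on its support.

Choose $a\in\prod_{i\in\sigma}D_i$ one coordinate at a time, in decreasing order of $i$. Given the $a_j$ for $j>i$, choose $a_i$ outside every $f_i(b)$ for which $b$ agrees with those $a_j$. This is possible because the excluded set has cardinality less than $|D_i|$.

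For each $i\in\sigma$, with $b=a|_{\sigma\setminus\{i\}}$, we then have $g_i(e_a)=e_a\,g_i(e_b)=0$. Hence $e_a=0$, a contradiction. ∎

Take $m=6$, and let $\Delta$ be the six-vertex triangulation of the real projective plane. This is Reisner's example: $k[\Delta]$ has depth $2$ in characteristic $2$ and depth $3$ otherwise [BH, §5.3]. By the Auslander–Buchsbaum formula its projective dimension is $4$ and $3$, respectively. This proves Theorem D. ∎

**Remark.** Wiegand asked whether an ideal of a commutative von Neumann regular ring has the same projective dimension as the corresponding ideal of its Boolean algebra of idempotents. An affirmative answer is asserted in [O2]. However, the Boolean algebra of idempotents of $C(S,\mathbb Q)$ is $C(S,\mathbb F_2)$, and the ideal of functions vanishing on $S'$ has projective dimension $2$ over the first ring and $3$ over the second. So the answer is negative. I have not located the faulty step in [O2], and no result of that paper is used here.
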